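\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\widehat{\nu}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Sharp bounds in the classification of maximal Garsia entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be an algebraic number with $0<|\lambda|<1$ and no Galois conjugate on the unit circle. Streck classified the finitely supported probability measures $\nu$ on $\Z$ whose Garsia entropy $h_\lambda(\nu)$ equals the logarithm of the Mahler measure $M_\lambda$. If $\lambda$ has a conjugate outside the unit disc, there are none. Otherwise, they are the measures satisfying a Fourier vanishing condition at some finite level.

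We make both halves of this classification quantitative, with matching upper and lower bounds for every $\lambda$. In the first case, the infimum of $\log M_\lambda-h_\lambda(\nu)$ over measures on $\{0,\dots,N\}$ is
\[
\exp\left(-\Theta\left(N(\log N)^{\log 2/\log 3}\right)\right).
\]
In the second case, the largest level needed for such measures is $\Theta(N)$. We also show that, in the first case, finite support can be weakened to Carleman's moment condition, and that this condition is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
\paragraph{Problem statement}
Fix an algebraic number $\lambda$ with $0<|\lambda|<1$ and put $\beta:=\lambda^{-1}$. Given independent digits $\xi_0,\xi_1,\dots$ with a common law $\nu$ on $\Z$, the \textit{Garsia entropy} is
\[
h_\lambda(\nu):=\lim_{n\to\infty}\frac1n H\Big(\sum_{j=0}^{n-1}\xi_j\lambda^j\Big),
\]
where $H$ denotes Shannon entropy. For real $\lambda$ and finitely supported $\nu$, Hochman's theorem \cite{hochman} shows that the law $\nu_\lambda$ of $\sum_{j\ge0}\xi_j\lambda^j$ has dimension $\min(1,h_\lambda(\nu)/\log|\beta|)$.

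One always has $h_\lambda(\nu)\le\log M_\lambda$, where the \textit{Mahler measure} $M_\lambda$ is the modulus of the product of the leading coefficient of the minimal polynomial of $\lambda$ over $\Z$ and its roots outside the unit disc. Equality is called \textit{maximal entropy}. When no conjugate of $\lambda$ lies on the unit circle, Streck \cite[Theorems 1.1--1.3]{streck} proved the following for finitely supported $\nu$.
\begin{itemize}
\item[(A)] If some conjugate of $\lambda$ has modulus greater than one, then $h_\lambda(\nu)<\log M_\lambda$.
\item[(B)] If all conjugates have modulus less than one, then $h_\lambda(\nu)=\log M_\lambda$ if and only if there is complete vanishing at some level $m$.
\end{itemize}
\textit{Complete vanishing at level $m$} means that for every character $\psi$ of $\Z[\beta]/\beta^m\Z[\beta]$ with $\psi(\beta^{m-1})\ne1$, there is $0\le k<m$ with $\EE[\psi(\beta^k)^{\xi_0}]=0$.

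Each half leaves a question about measures on $\{0,\dots,N\}$. In case (A), how close to $\log M_\lambda$ can the entropy come? In case (B), how many levels must be inspected to find all measures of maximal entropy? The second question is raised in \cite{streck} after Theorem 1.3, where the bound obtained for the level also involves the denominators of the rational zeros of the Fourier transform of $\nu$.

\paragraph{Known results}
For Bernoulli convolutions, statement (A) goes back to Erd\H os \cite{erdos} and Garsia \cite{garsia} when $\beta$ is a Pisot number, and to Breuillard and Varj\'u \cite{bv} for more general units. Feng and Yi \cite{fengyi} recently characterised the homogeneous self-affine measures whose Fourier transform does not tend to zero, which covers digits in $\Q(\beta)$ in the Pisot case. These results are qualitative. For an individual measure the dimension can be estimated numerically, see for instance \cite{fengfeng}, but we know of no earlier determination of the size of the gap in (A) as a function of $N$.

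For base two, a criterion of type (B) is due to Protasov \cite{protasov}. For integral self-affine systems, \cite{fengyi} contains an algorithm which finds the weights giving absolute continuity. A bound on the level that is linear in $N$ is proved in \cite[Theorem 1.4]{streck}, under the assumption that the constant and linear coefficients of the minimal polynomial of $\beta$ are coprime.

Less is known when $\lambda$ has conjugates on the unit circle. Bernoulli convolutions with quartic Salem base were shown to be singular in \cite{openai}, and to have dimension less than one by Cheng, Fang, Ma and Zhang \cite{cfmz1,cfmz2}.

\paragraph{Contribution of this paper}
We answer both questions, up to constants, for every $\lambda$ covered by (A) and (B). We also find the optimal moment assumption under which (A) survives for infinitely supported measures. We do not remove the assumption on the unit circle, and none of our results applies to Salem numbers.

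Several ingredients have been used before. Homoclinic points are a standard tool in algebraic dynamics \cite{lindschmidt}. That an entropy deficit controls the square of a Fourier coefficient is an instance of effective uniqueness of the measure of maximal entropy, see for example \cite{kadyrov}, and positive trigonometric products are used to bound the Garsia entropy in \cite{cfmz1,cfmz2}. Frequencies are built by repeated doubling in \cite{openai,cfmz2}, and the exponent $\log2/\log3$ appears in a Fourier lower bound in \cite{cfmz2}. There it comes from the return times of a rotation. In our setting there is no rotation: the doubling is random, and its purpose is to stay away from the zeros of an unknown polynomial.

\subsection{Results}
From now on, $\lambda$ is algebraic, $0<|\lambda|<1$, and no conjugate of $\lambda$ has modulus one. Set
\[
\Delta_\lambda(N):=\inf\big\{\log M_\lambda-h_\lambda(\nu):\ \mathrm{supp}\,\nu\subset\{0,\dots,N\}\big\},\qquad \kappa:=\frac{\log2}{\log3}.
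\]
Our main result is the sharp form of (A).

\begin{theorem}\label{main1}
Suppose that $\lambda$ has a conjugate of modulus greater than one. There are $c,C>0$, depending only on $\lambda$, such that for all sufficiently large $N$,
\[
\exp\big(-CN(\log N)^\kappa\big)\le\Delta_\lambda(N)\le\exp\big(-cN(\log N)^\kappa\big).
\]
\end{theorem}

The exponent does not depend on the degree of $\lambda$, and $\lambda$ need not be a unit. The proof of the lower bound uses a consequence of the subspace theorem, so it does not give an effective value of $C$.

If $\beta$ is an irrational Pisot number, then the theorem applies and $M_\lambda=\beta$. The dimension formula gives the following.

\begin{corollary}
Let $\lambda^{-1}$ be an irrational Pisot number. The supremum of $\dim\nu_\lambda$ over all probability measures $\nu$ on $\{0,\dots,N\}$ is $1-\exp(-\Theta(N(\log N)^\kappa))$.
\end{corollary}

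We turn to (B). Let $m_\lambda(N)$ be the smallest $m$ such that every measure of maximal entropy on $\{0,\dots,N\}$ has complete vanishing at level $m$.

\begin{theorem}\label{main2}
Suppose that all conjugates of $\lambda$ have modulus less than one. There are $c,C>0$, depending only on $\lambda$, such that for all sufficiently large $N$,
\[
cN\le m_\lambda(N)\le CN.
\]
\end{theorem}

Thus the coprimality assumption of \cite[Theorem 1.4]{streck} can be dropped, at the price of the explicit constant, and linear growth occurs for every $\lambda$. In particular, the measures of maximal entropy on $\{0,\dots,N\}$ form a finite union of polytopes, each defined by the vanishing of $\sum_k\nu(k)z^k$ at certain roots of unity of order dividing $M_\lambda^{\lceil CN\rceil}$.

Our last result determines how far the assumption of finite support in (A) can be relaxed.

\begin{theorem}\label{main3}
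Suppose that $\lambda$ has a conjugate of modulus greater than one.
\begin{enumerate}
\item If a probability measure $\nu$ on $\Z$ has finite moments satisfying Carleman's condition $\sum_{k\ge1}(\EE|\xi_0|^k)^{-1/k}=\infty$, then $h_\lambda(\nu)<\log M_\lambda$.
\item Let $(A_k)$ be a positive log-convex sequence with $A_0=1$ and $\sum_{k\ge1}A_k^{-1/k}<\infty$. Then there are a constant $B$ and a probability measure $\nu$ on $\Z$ such that $\EE|\xi_0|^k\le B^kA_k$ for all $k$ and $h_\lambda(\nu)=\log M_\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Organization of this paper}
Section \ref{sec:notation} fixes notation and states the two Diophantine results that we quote. Section \ref{sec:approach} bounds the entropy deficit from both sides by products of Fourier coefficients. Section \ref{sec:lower} contains the lower bound in Theorem \ref{main1} and the proof of Theorem \ref{main3}, and Section \ref{sec:upper} contains the upper bound. Theorem \ref{main2} is proved in Section \ref{sec:level}, which needs only Section \ref{sec:notation} and statement (B).

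\section{Homoclinic points, heights and other notation}\label{sec:notation}
We write $\T=\R/\Z$, $e(t)=\exp(2\pi it)$ and $\hn(t)=\sum_k\nu(k)e(kt)$. The distance from $t$ to the nearest integer is $\|t\|$. The letters $c,C$ denote positive constants which may change from line to line. Unless indicated otherwise, these and all implied constants depend only on $\lambda$.

Let $f=\sum_{i=0}^df_ix^i$ be the minimal polynomial of $\beta$ over $\Z$. Its Mahler measure is $M:=M_\lambda$. We identify Laurent polynomials with their coefficient sequences, so that $(f*y)_j=\sum_if_iy_{j-i}$. Let $w=(w_t)_{t\in\Z}$ be the real sequence of Laurent coefficients of $1/f$ on the unit circle. Partial fractions give
\begin{equation}\label{eq:w}
w_t=-\sum_{|\omega|>1}\frac{\omega^{-t-1}}{f'(\omega)}\quad(t\ge0),\qquad
w_t=\sum_{|\omega|<1}\frac{\omega^{-t-1}}{f'(\omega)}\quad(t<0),
\end{equation}
where $\omega$ runs over the roots of $f$. Hence $|w_t|\le C\rho^{|t|}$ for some $0<\rho<1$, and $w*f*y=y$ for every bounded sequence $y$. Modulo $1$, the sequence $w$ is the fundamental homoclinic point of \cite{lindschmidt}. For a finite set $A\subset\Z$ we put
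\[
x^A_j:=\sum_{t\in A}w_{j-t},\qquad A(\beta):=\sum_{t\in A}\beta^t.
\]
Then $f*x^A=1_A$. Set $\eta:=1/\|f\|_1$.

\begin{lemma}\label{lem:expansive}
If $y\in\T^\Z$ satisfies $f*y=0$ and $\|y_j\|<\eta$ for all $j$, then $y=0$.
\end{lemma}
\begin{proof}
Lift $y$ to $(-\eta,\eta)^\Z$. The entries of $f*y$ are integers of modulus less than one, so $y=w*f*y=0$.
\end{proof}

The next lemma supplies the building blocks for our examples.

\begin{lemma}\label{lem:zeros}
For $0<\eps\le1/2$ there is $K=K(\eps)$ with the following property. For each $\theta\in\T$ with $\|\theta\|\ge\eps$, there is a probability measure $\nu^\theta$ on $\{0,\dots,K\}$ whose Fourier transform vanishes on $\T$ exactly at $\pm\theta$.
\end{lemma}
\begin{proof}
By P\'olya's theorem \cite[Section 2.24]{hlp}, a real polynomial that is positive on $[0,\infty)$ has non-negative coefficients after multiplication by a high power of $1+z$. Rescaling the variable, we find $k$ such that $(2+z)^k(z^2-2\cos(2\pi\theta)z+1)$ has non-negative coefficients for $\theta=\eps$. Increasing $\|\theta\|$ adds a non-negative multiple of $z(2+z)^k$. Normalise the coefficients to have sum one.
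\end{proof}

Fix an integer $Q\ge1$ such that $|\beta|^Q\ge2$, and such that $(\omega/\omega')^Q=1$ whenever a quotient $\omega/\omega'$ of roots of $f$ is a root of unity. Put $\gamma:=\beta^Q$ and $F:=\Q(\gamma)$. Then $A\mapsto A(\beta)\in F$ is injective on finite subsets of $Q\Z$, and no quotient of two distinct conjugates of $\gamma$ is a root of unity.

We denote the absolute logarithmic Weil height by $\hgt$.

\begin{theorem}[Evertse \cite{evertse}]\label{thm:evertse}
Fix a number field, a finite set $S$ of its places containing the Archimedean ones, and $r\ge2$. There is a constant $C'$ such that the following holds. Let $z_1,\dots,z_r$ be non-zero $S$-integers and $u_1,\dots,u_r$ be $S$-units. If $\sum_iz_iu_i=0$ and no non-empty proper subsum vanishes, then for all $i,j$,
\[
\hgt\Big(\frac{z_iu_i}{z_ju_j}\Big)\le C'\Big(1+\sum_k\hgt(z_k)\Big).
\]
\end{theorem}

This is the case of $(1,\frac12,S)$-admissible points in \cite[Theorem 1]{evertse}. Indeed, that result says that with finitely many exceptions, the projective point $(z_1u_1:\dots:z_ru_r)$ has multiplicative height at most $\prod_k\prod_{v\in S}|z_ku_k|_v^2$, and the $S$-units do not contribute to this product.

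\begin{theorem}[Evertse, Schlickewei and Schmidt \cite{ess}]\label{thm:ess}
Let $\alpha_1,\dots,\alpha_r\in\C^\times$ be such that no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity, and let $z_1,\dots,z_r\in\C$ be not all zero. The number of $k\in\Z$ with $\sum_iz_i\alpha_i^k=0$ is bounded in terms of $r$ alone.
\end{theorem}

\section{The general approach}\label{sec:approach}
The proof of (A) in \cite{streck} passes through absolute continuity and the Riemann--Lebesgue lemma. To obtain rates, we instead compare the random walk with the uniform measure on a finite group. Let $\mathcal P_n$ be the group of $n$-periodic $y\in\T^\Z$ with $f*y=0$.

\begin{prop}\label{prop:deficit}
Let $\nu$ be a probability measure on $\Z$ with finite first moment. Then
\begin{equation}\label{eq:upper}
0\le\log M-h_\lambda(\nu)\le\limsup_{n\to\infty}\frac1n\log\sum_{y\in\mathcal P_n}\prod_{j=0}^{n-1}|\hn(y_j)|^2.
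\end{equation}
Moreover, for every finite $A\subset\Z$ with $A(\beta)\ne0$,
\begin{equation}\label{eq:lower}
\log M-h_\lambda(\nu)\ge\frac{c}{1+\mathrm{diam}\,A}\prod_{j\in\Z}|\hn(x^A_j)|^2.
\end{equation}
\end{prop}

Let $\Gamma_n:=\Z[x]/(f,x^n-1)$ and $Z_n:=\sum_{j=0}^{n-1}\xi_jx^j\in\Gamma_n$. We first check that passing to $\Gamma_n$ loses little entropy.

\begin{lemma}\label{lem:finite}
If $\nu$ has finite first moment, then
\[
\log M-h_\lambda(\nu)=\lim_{n\to\infty}\frac1n\big(\log|\Gamma_n|-H(Z_n)\big).
\]
\end{lemma}
\begin{proof}
The order of $\Gamma_n$ is the modulus of a circulant determinant, namely $\prod_{\zeta^n=1}|f(\zeta)|$. As $\log|f|$ is continuous on the unit circle, Jensen's formula gives $\frac1n\log|\Gamma_n|\to\log M$.

The variable $X_n':=\sum_{j<n}\xi_j\beta^j$ has the same entropy as $\sum_{j<n}\xi_j\lambda^j$, and it determines $Z_n$ because $\Z[\beta]\cong\Z[x]/(f)$. Conversely, let $n\ge d$ and let $a$ be an integer polynomial of degree less than $n$ which is zero in $\Gamma_n$. Write $a=fq-(x^n-1)r$ with $\deg q<n$ and $\deg r<d$. The $n$-periodic extension of $q$ is the convolution of $w$ with that of $a$, and the coefficients of $r$ are coefficients of $fq$. Hence $\|r\|_\infty\le C\|a\|_\infty$, and $a(\beta)=(1-\beta^n)r(\beta)$.

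Given $Z_n$ and $B:=\max_{j<n}|\xi_j|$, there are therefore at most $(CB+1)^d$ possible values of $X_n'$. Since $\EE B\le n\EE|\xi_0|$, we obtain
\[
H(X_n'|Z_n)\le H(B)+d\,\EE\log(CB+1)=O_\nu(\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deficit}]
The dual of $\Gamma_n$ is $\mathcal P_n$, where $y$ corresponds to the character $\chi_y(x^j)=e(y_{-j})$. By independence, $\EE\chi_y(Z_n)=\prod_{j=0}^{n-1}\hn(y_j)$. Jensen's inequality and Parseval's identity give
\[
0\le\log|\Gamma_n|-H(Z_n)\le\log\Big(|\Gamma_n|\sum_z\PP(Z_n=z)^2\Big)=\log\sum_{y\in\mathcal P_n}|\EE\chi_y(Z_n)|^2,
\]
which proves (\ref{eq:upper}).

For (\ref{eq:lower}), note that $x^A$ is not integer valued. Otherwise it would be finitely supported, and $f*x^A=1_A$ would give $A(\beta)=0$. By Lemma \ref{lem:expansive} there is $j_0$ with $\|x^A_{j_0}\|\ge\eta$, and $j_0$ is within distance $C$ of $A$. We can thus choose a positive integer $R\le\mathrm{diam}\,A+C$ with
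\[
\sum_{k\ne0}|x^A_{j_0+kR}|<\eta.
\]
Let $n=JR$. For $0\le k<J$, let $\chi_k$ be the character given by the sequence $y^{(k)}_j:=\sum_{m\in\Z}x^A_{j-kR+mn}$. Consider a combination $\sum_k\eps_ky^{(k)}$ with $\eps_k\in\{0,\pm1\}$ and $\eps_{k_0}\ne0$. Its entry at $j_0+k_0R$ differs from $\pm x^A_{j_0}$ by less than $\eta$, so it is not an integer. Hence $\prod_k\chi_k^{\eps_k}$ is non-trivial.

The number $W_n:=\EE\chi_k(Z_n)$ does not depend on $k$. By what we have just shown, the positive function
\[
\Psi:=\prod_{k=0}^{J-1}\Big(1+\frac12\mathrm{Re}\big(\overline{W_n}\chi_k\big)\Big)
\]
has average one on $\Gamma_n$. Gibbs' inequality, together with $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$, yields
\[
\log|\Gamma_n|-H(Z_n)\ge\EE\log\Psi(Z_n)\ge\frac J4|W_n|^2.
\]
As $\hn$ is Lipschitz, $|\hn|\le1=\hn(0)$ and $x^A$ is summable, $W_n\to\prod_j\hn(x^A_j)$ when $J\to\infty$. Now apply Lemma \ref{lem:finite}.
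\end{proof}

\section{Proof of the lower bound in Theorem \ref{main1} and of Theorem \ref{main3}}\label{sec:lower}
In this section $f$ has roots on both sides of the unit circle. By (\ref{eq:lower}), we need a set $A$ for which the numbers $x^A_j$ stay away from the zeros of $\hn$. Each point of $A$ will cost a factor $e^{-CN}$, so $A$ should be small. We choose it at random, with enough entropy to avoid $N$ zeros.

Suppose that a random cluster of points has $n$ equally likely shapes. It typically comes close to only a proportion $1/n$ of the zeros, so we can afford to leave a gap of length about $n$ next to it. Two independent clusters separated by a random gap of this size have about $n^3$ shapes. Doubling the number of points thus triples the entropy, and this is the source of $\kappa$.

\paragraph*{Two preparatory lemmas}
The first lemma is a standard minimum modulus estimate. We regard $\hn$ as an entire function.

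\begin{lemma}\label{lem:minmod}
Let $\nu$ be supported on $\{0,\dots,N\}$, let $r>0$, and let $\mathcal Z(r)$ be the multiset of zeros of $\hn$ in the disc $|z|<2r$. Then $|\mathcal Z(r)|\le8\pi Nr/\log2$, and for $|t|\le r$,
\[
\log\frac1{|\hn(t)|}\le8\pi Nr+\sum_{z\in\mathcal Z(r)}\log\frac{3r}{|t-z|}.
\]
\end{lemma}
\begin{proof}
We have $\hn(0)=1$ and $|\hn(z)|\le e^{2\pi N|z|}$. Jensen's formula on the disc of radius $4r$ gives the first claim. Divide $\hn$ by the Blaschke product of $\mathcal Z(r)$ for the disc of radius $2r$. The quotient $G$ has no zeros in that open disc, is bounded there by $e^{4\pi Nr}$, and has $|G(0)|\ge1$. Harnack's inequality for $4\pi Nr-\log|G|$ gives $\log|G(t)|\ge-8\pi Nr$. Each Blaschke factor has modulus $2r|t-z|/|4r^2-\overline zt|\ge|t-z|/(3r)$.
\end{proof}

Put $c_j:=\tr_{\Q(\beta)/F}(\beta^{-j-1}/f'(\beta))$. For finite $A\subset Q\Z$, formula (\ref{eq:w}) becomes
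\begin{equation}\label{eq:sides}
x^A_j=\sum_{|\sigma(\gamma)|<1}\sigma(c_jA(\beta))\ \text{ if }j<\min A,\qquad
x^A_j=-\sum_{|\sigma(\gamma)|>1}\sigma(c_jA(\beta))\ \text{ if }j\ge\max A,
\end{equation}
where $\sigma$ runs over the embeddings of $F$ into $\C$. By our assumption on $f$, neither sum is empty. We call $j$ \textit{active} if $c_j\ne0$. Since $c_{j+Q}=\gamma^{-1}c_j$, this depends only on $j$ modulo $Q$. If $j$ is not active, then $x^A_j=0$ for all finite $A\subset Q\Z$.

\begin{lemma}\label{lem:separation}
There is $C_1\ge1$ such that the following holds for all $j\in\Z$, $D\ge0$ and finite non-empty $A,A'\subset Q\Z$.
\begin{enumerate}
\item If $A,A'\subset[j-D,j+D]$ and $x_j^A\ne x_j^{A'}$, then $|x^A_j-x_j^{A'}|\ge e^{-C_1(D+1)}$.
\item Let $j$ be active. Suppose that $A$ and $A'$ have diameter at most $D$ and lie on the same side of $j$, at distance at least $C_1(D+1)$ from $j$. If $x^A_j=x^{A'}_j$, then $A=A'$.
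\end{enumerate}
\end{lemma}
\begin{proof}
In the first part, (\ref{eq:w}) shows that the difference lies in the splitting field of $f$, and that its denominator and the moduli of its conjugates are at most $e^{C(D+1)}$. The claim is Liouville's inequality.

For the second part, translate by a multiple of $Q$ so that $0\le j<Q$. Write $\min A=QT$ and $\min A'=QT'$. If $C_1$ is large, then $T$ and $T'$ have the same sign, and $|T|,|T'|\ge C_1(D+1)/(2Q)$. In the Galois closure of $F$, fix $S$ so that the conjugates of $\gamma$ and of the non-zero numbers among $c_0,\dots,c_{Q-1}$ are $S$-units. Then $c_jA(\beta)=z\gamma^T$ and $c_jA'(\beta)=z'\gamma^{T'}$, where $z,z'$ have height $O(D+1)$ and all their conjugates are non-zero $S$-integers. By (\ref{eq:sides}),
\[
\sum_{\sigma\in\Sigma}\sigma(z)\sigma(\gamma)^T-\sum_{\sigma\in\Sigma}\sigma(z')\sigma(\gamma)^{T'}=0
\]
for a non-empty set $\Sigma$ of embeddings.

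Split this relation into minimal vanishing subsums. By Theorem \ref{thm:evertse}, the quotient of two terms in the same subsum has height $O(D+1)$. For $\sigma\ne\sigma'$ we have $\hgt(\sigma(\gamma)/\sigma'(\gamma))>0$ by Kronecker's theorem. For large $C_1$, a subsum therefore cannot contain two terms of the first sum, or two terms of the second. It follows that $\sigma(z\gamma^T)=\sigma'(z'\gamma^{T'})$ for some $\sigma,\sigma'$. Comparing heights gives $T-T'=O(D+1)$, and then
\[
|T|\,\hgt(\sigma(\gamma)/\sigma'(\gamma))=O(D+1).
\]
This forces $\sigma=\sigma'$. Hence $A(\beta)=A'(\beta)$, and so $A=A'$.
\end{proof}

\paragraph*{Random clusters}
Let $b\ge3$ be an integer, to be fixed in terms of $\lambda$. Define
\[
n_0:=1,\qquad T_l:=2^{b-l}n_l,\qquad n_{l+1}:=T_ln_l^2.
\]
By induction,
\begin{equation}\label{eq:growth}
\log_2n_l=\Big(\frac b2-\frac14\Big)(3^l-1)+\frac l2,\qquad\frac{T_{l+1}}{T_l}\ge2^{b-1},\qquad\sum_{l\ge0}\frac{T_l}{n_l}=2^{b+1}.
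\end{equation}
A random cluster of level $0$ is a single point. A random cluster of level $l+1$ consists of two independent clusters of level $l$, where the gap from the last point of the first to the first point of the second is chosen independently and uniformly from $\{Q(T_l+1),Q(T_l+2),\dots,2QT_l\}$. Up to translation, a cluster of level $l$ is uniformly distributed over $n_l$ subsets of $Q\Z$. Its diameter is at most $D_l$, where $D_0:=0$ and $D_l:=4QT_{l-1}$.

Let $A=\{t_1<\dots<t_{2^L}\}\subset Q\Z$ be a random cluster of level $L$, and put $X_{i,u}:=x^A_{t_i+u}$. The next proposition says that these variables retain the entropy of the clusters at every scale.

\begin{prop}\label{prop:smallball}
If $b$ is large enough in terms of $\lambda$, then for all $i$, all active $u$, all $z\in\C$ and all $0\le l\le L$,
\[
\PP\big(|X_{i,u}-z|<\delta_l/4\big)\le\frac{C(1+|u|)^5}{n_l},\qquad\text{where }\delta_l:=e^{-C_1(D_l+|u|+1)}.
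\]
\end{prop}
\begin{proof}
Choose $C_2\ge2C_1$ so large that $\sum_{|t|\ge C_2s/2}|w_t|<e^{-C_1s}/4$ for all $s\ge1$. By (\ref{eq:growth}), we can fix $b$ such that $T_l\ge2C_2(D_l+1)$ for all $l$. Let $l_0$ be the least $l\ge0$ with $T_l\ge2C_2|u|$. As $n_l\le2^lT_l\le T_l^2$, we have $n_{l+1}\le T_l^5$, and so $n_{l_0}\le C(1+|u|)^5$. It suffices to bound the probability by $n_{l_0}/n_l$, which is trivial for $l\le l_0$.

Translate so that $t_i=0$. Let $A_l$ be the cluster of level $l$ containing $0$. Put $X^{(l)}:=x_u^{A_l}$, and let $p_l$ be the mass of the largest atom of $X^{(l)}$. For $l\ge l_0$ we have $T_l\ge C_2(D_l+|u|+1)$, and all points of $A\setminus A_l$ are at distance at least $T_l/2$ from $u$. Therefore
\begin{equation}\label{eq:tail}
|X^{(l')}-X^{(l)}|<\delta_l/4\qquad(l_0\le l\le l'\le L).
\end{equation}
By the first part of Lemma \ref{lem:separation}, the possible values of $X^{(l)}$ are $\delta_l$-separated. Taking $l'=L$ in (\ref{eq:tail}), we see that the probability in the statement is at most $p_l$.

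Taking $l'=l+1$, we see that the value of $X^{(l+1)}$ determines that of $X^{(l)}$. Conditionally on $A_l$, the set $A_{l+1}\setminus A_l$ is uniformly distributed over $T_ln_l$ sets. These have diameter at most $D_l$ and lie on one side of $u$, at distance at least $C_1(D_l+1)$. By the second part of Lemma \ref{lem:separation}, they give distinct values of $X^{(l+1)}$. Thus $p_{l+1}\le p_l/(T_ln_l)$, that is, $p_{l+1}n_{l+1}\le p_ln_l$. We conclude that $p_l\le n_{l_0}/n_l$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main1}]
Let $\nu$ be supported on $\{0,\dots,N\}$, and let $L$ be minimal with $n_L\ge N^2$. By (\ref{eq:growth}), $3^L\le C\log N$. Hence $2^L\le C(\log N)^\kappa$ and $D_L\le N^C$.

Every $j\in\Z$ can be written as $t_i+u$ with $|u|=\mathrm{dist}(j,A)$. Then $|x^A_j|\le r_u:=C_0\rho^{|u|}$ for a suitable constant $C_0$. If $u$ is not active, then $\hn(x^A_j)=1$. Lemma \ref{lem:minmod} gives
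\begin{equation}\label{eq:cost}
\sum_j\log\frac1{|\hn(x_j^A)|}\le CN2^L+\sum_{i=1}^{2^L}\ \sum_{u\text{ active}}\ \sum_{z\in\mathcal Z(r_u)}Y_{i,u,z},
\end{equation}
where $Y_{i,u,z}:=\log^+(1/|X_{i,u}-z|)$ and $|\mathcal Z(r_u)|\le CN\rho^{|u|}$.

For fixed $u$, put $s_l:=\log(4/\delta_l)$. Then $s_0\le C(1+|u|)$ and $s_{l+1}-s_l\le CT_l$. By Proposition \ref{prop:smallball} and (\ref{eq:growth}),
\[
\EE\min(Y_{i,u,z},s_L)\le s_0+\sum_{l<L}(s_{l+1}-s_l)\,\PP(Y_{i,u,z}>s_l)\le C(1+|u|)^5.
\]
The sum in (\ref{eq:cost}), with each term truncated in this way, thus has expectation at most $CN2^L$. By the same proposition, the probability that the truncation changes some term is at most $CN2^L/n_L$, which is less than $1/2$ for large $N$. By Markov's inequality, there is a set $A$ for which (\ref{eq:cost}) is at most $CN2^L$. For this set, (\ref{eq:lower}) gives
\[
\log M-h_\lambda(\nu)\ge N^{-C}\exp(-CN2^L)\ge\exp\big(-CN(\log N)^\kappa\big).\qedhere
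\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the Denjoy--Carleman theorem \cite[Theorems 19.10 and 19.11]{rudin}. Given a positive log-convex sequence $(A_k)$ with $A_0=1$, consider the smooth functions on $\R$ with $\|\varphi^{(k)}\|_\infty\le B^{k+1}A_k$ for some $B$ and all $k$. If $\sum A_k^{-1/k}=\infty$, no such function other than $0$ has a zero of infinite order. If the sum converges, there is a non-zero one with compact support.

In the first part we may assume $\nu\ne\delta_0$. The moments $\EE|\xi_0|^k$ are log-convex, and $|\hn^{(k)}|\le(2\pi)^k\EE|\xi_0|^k$. So $\hn$ has finitely many zeros in $\T$. As $\hn(0)=1$, there are only finitely many pairs $(u,z)$ with $z\in[-r_u,r_u]$ and $\hn(z)=0$. By Proposition \ref{prop:smallball}, the probability that $\hn(x^A_j)=0$ for some $j$ is $O_\nu(2^L/n_L)$, which is less than one for large $L$. For a set $A$ outside this event, the product in (\ref{eq:lower}) is positive, because $\sum_j|1-\hn(x_j^A)|<\infty$.

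For the second part, rescaling gives a non-zero function $\varphi$ in the class with support in $(-\eta/2,\eta/2)$. View it as a function on $\T$, normalise it so that $\|\varphi\|_2=1$, and set $\nu(n):=|\widehat\varphi(n)|^2$. Then
\[
\EE|\xi_0|^k\le(\EE\xi_0^{2k})^{1/2}=(2\pi)^{-k}\|\varphi^{(k)}\|_2,
\]
which gives the moment bound. The function $\hn$ is the autocorrelation of $\varphi$, so it vanishes where $\|t\|\ge\eta$. By Lemma \ref{lem:expansive}, only $y=0$ contributes to (\ref{eq:upper}), and the entropy is maximal.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main1}}\label{sec:upper}
We now build a measure for which the clusters of the previous section cannot be improved upon. A binomial factor makes every point of a cluster cost $e^{-cN}$. In addition, we place a zero at a value attached to each possible cluster, with a multiplicity that decreases exponentially in the amount of information needed to describe the cluster. A cluster which is simple to describe then pays for every long gap next to it.

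\paragraph*{The measure}
A \textit{pattern} is a non-zero, finitely supported integer sequence $a$ with $\|a\|_\infty\le\|f\|_1$ whose first non-zero entry is at $0$. The positions of the non-zero entries of an integer sequence will be called its \textit{jumps}. If a pattern $a$ has $k$ jumps, with consecutive gaps $q_1,\dots,q_{k-1}\ge1$, we set
\[
S(a):=k\log(8\|f\|_1)+\sum_{i=1}^{k-1}\big(\log q_i+2\log(1+\log q_i)\big).
\]
Since $\sum_{q\ge1}q^{-1}(1+\log q)^{-2}\le2$, we have $\sum_ae^{-S(a)}\le1$. Choose $j(a)\in\{-d,\dots,0\}$ so that $\theta(a):=(w*a)_{j(a)}$ is as far from $\Z$ as possible.

Let $K=K(\eta/2)$ be as in Lemma \ref{lem:zeros}, and put
\[
N':=\lfloor N/(K+1)\rfloor,\qquad m(a):=\lfloor N'e^{-S(a)}\rfloor.
\]
Let $\nu$ be the convolution of $N'$ copies of the uniform measure on $\{0,1\}$ and of $m(a)$ copies of $\nu^{\theta(a)}$ for every pattern with $\|\theta(a)\|\ge\eta/2$. As $\sum_am(a)\le N'$, this measure is supported on $\{0,\dots,N\}$.

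\paragraph*{The cost of a periodic point}
Let $y\in\mathcal P_n$ be non-zero and lift it to $(-\frac12,\frac12]^\Z$. The periodic integer sequence $f*y$ is bounded by $\|f\|_1$, and it determines $y$ through $y=w*(f*y)$. For each of its jumps $t$, there is $j\in[t-d,t]$ with $\|y_j\|\ge\eta$. If there are $k$ jumps per period, the binomial factor therefore satisfies
\begin{equation}\label{eq:binomial}
\prod_{j=0}^{n-1}|\cos\pi y_j|^{N'}\le e^{-cNk}.
\end{equation}

Suppose that some gap between consecutive jumps exceeds $N^2$. Cutting at all such gaps divides the jumps into finite \textit{components}, and we keep one representative of each component modulo $n$. Split each component at a largest gap, and repeat this for the two parts until single jumps remain. This gives a binary tree whose vertices $v$ are sets of consecutive jumps. Let $t_v:=\min v$, and let $a_v$ be the pattern obtained by restricting $f*y$ to $v$ and translating. Let $q_v$ be the gap at which the parent of $v$ was split, with $q_v:=N^2$ for the root. Every jump outside $v$ is at distance at least $q_v$ from $v$. We define
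\[
\tau_v:=\frac{m(a_v)q_v}{N'},\qquad E_v:=|v|+\sum_{v'\subset v}\tau_{v'},
\]
where the sum runs over the vertices contained in $v$, including $v$ itself. The upper bound rests on the following two claims.

\begin{claim}\label{claim:weight}
We have $\prod_{j=0}^{n-1}|\hn(y_j)|\le\exp(-cN\sum_vE_v)$, where $v$ runs over the components.
\end{claim}
\begin{proof}
For any vertex $v$ and $-d\le j\le0$, we have $|y_{t_v+j}-(w*a_v)_j|\le C\rho^{q_v}$. If $q_v$ exceeds a sufficiently large constant $q_*$, it follows that $\|\theta(a_v)\|\ge\eta/2$. The Fourier transforms of the measures $\nu^\theta$ are $2\pi K$-Lipschitz, so it also follows that
\[
\big|\widehat{\nu^{\theta(a_v)}}(y_{t_v+j(a_v)})\big|\le C\rho^{q_v}\le e^{-cq_v}.
\]
This factor occurs in our product with exponent $m(a_v)$, and so contributes $e^{-cN'\tau_v}$. Distinct vertices give distinct pairs $(a_v,t_v\bmod n)$, so no factor is used twice. The remaining vertices have $\tau_v\le q_*$, and there are fewer than $2k$ of them. Combining this with (\ref{eq:binomial}) and decreasing $c$ proves the claim.
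\end{proof}

\begin{claim}\label{claim:tree}
For large $N$, every component $v$ satisfies $E_v\ge c(\log N)^\kappa$.
\end{claim}
\begin{proof}
Call a vertex \textit{simple} if $S(a_v)\le\log N'$. For large $N$, all leaves are simple. If the root is simple, then its $\tau_v$ is at least $N^2/N'\ge N$, and we are done. Otherwise, there is a vertex $v_*$ which is not simple, but all of whose proper descendants are.

Put $U_v:=S(a_v)+\log(1+2\tau_v)$. For simple $v$ we have $m(a_v)\ge N'e^{-S(a_v)}/2$, and therefore
\begin{equation}\label{eq:gap}
\log q_v\le U_v.
\end{equation}
Let $p:=1/\kappa$, so that $2^p=3$. For $0\le t\le1$ we have $(1+t)^p\ge1+2t^p$. Indeed, equality holds at both ends, and the derivative of the difference changes sign once, from positive to negative. Consequently, $\Phi(s):=2s^p-s$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(s+t)\ge\Phi(s)+2\Phi(t)+t\qquad(s\ge t\ge1).
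\end{equation}
Also $\Phi(1)=1$ and $\Phi'\ge2$ on $[1,\infty)$. Fix $B\ge\log(8\|f\|_1)$ so large that $2\log(1+B\Phi(t))\le Bt$ for all $t\ge1$.

We show by induction that $U_v\le B\Phi(E_v)$ for all vertices $v\subset v_*$. As $\log(1+2\tau_v)\le2\tau_v$, it suffices to show $S(a_v)\le B\Phi(E_v-\tau_v)$. For a leaf this holds by the choice of $B$. Otherwise, let $v_1,v_2$ be the children of $v$, with $E_{v_1}\ge E_{v_2}$, and let $q=q_{v_2}$ be the gap between them. By (\ref{eq:gap}), the induction hypothesis and (\ref{eq:Phi}),
\begin{align*}
S(a_v)&=S(a_{v_1})+S(a_{v_2})+\log q+2\log(1+\log q)\\
&\le B\Phi(E_{v_1})+2B\Phi(E_{v_2})+BE_{v_2}\le B\Phi(E_{v_1}+E_{v_2}).
\end{align*}
Since $E_{v_1}+E_{v_2}=E_v-\tau_v$, this completes the induction. In particular, $\log N'<S(a_{v_*})\le2BE_{v_*}^p$, and the value of $E_v$ at the root is at least $E_{v_*}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main1}]
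There are at most $(CN^2)^k$ patterns with $k$ jumps and all gaps at most $N^2$. By (\ref{eq:binomial}), the non-zero $y\in\mathcal P_n$ with no gap exceeding $N^2$ contribute at most $n\sum_{k\ge1}(CN^2)^ke^{-cNk}\le n$ to the sum in (\ref{eq:upper}), provided that $N$ is large.

Any other $y$ is determined by the starting positions modulo $n$ and the patterns of its components. By the two claims, a component with $k$ jumps contributes a factor of at most $\exp(-cN(k+(\log N)^\kappa))$. Together with $y=0$, these points thus contribute at most $(1+\eps)^n$, where
\[
\eps:=e^{-cN(\log N)^\kappa}\sum_{k\ge1}(CN^2)^ke^{-cNk}\le e^{-cN(\log N)^\kappa}.
\]
Now (\ref{eq:upper}) gives $\log M-h_\lambda(\nu)\le\eps$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:level}
In this section all roots of $f$ lie outside the unit disc, so $M=|f_0|\ge2$. We first rephrase complete vanishing.

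An \textit{$f$-path} is a sequence $\theta\in\T^\Z$ with $f*\theta=0$ and $\theta_n=0$ for all sufficiently negative $n$. Its \textit{start} $s(\theta)$ is the first $n$ with $\theta_n\ne0$, where $s(0):=\infty$. Given the earlier terms, the recurrence leaves $M$ choices for each term. If $s(\theta)>a$, then $M^{n-a}\theta_n=0$ for $n\ge a$.

The formula $\psi(\beta^{m-n})=e(\theta_n)$ identifies the characters of $\Z[\beta]/\beta^m\Z[\beta]$ with the segments $(\theta_1,\dots,\theta_m)$ of $f$-paths with positive start. Let $E\subset\T\setminus\{0\}$ be the zero set of $\hn$. Then complete vanishing at level $m$ says that \textit{every $f$-path with start $1$ meets $E$ by time $m$}. For $\nu$ supported on $\{0,\dots,N\}$ we have $|E|\le N$.

The idea of the upper bound is that a path which survives for a long time has many perturbations, all of which must meet $E$. This requires many zeros, unless the same zero can be used again and again. Repeated use is possible when the path vanishes along an arithmetic progression, as it can for $\beta=\sqrt2$, and we will choose the perturbations to respect such progressions.

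Let $g=\sum_{i=0}^{d'}g_ix^i$ be the minimal polynomial of $\gamma=\beta^Q$ over $\Z$, and define $g$-paths in the same way. As $f$ divides $g(x^Q)$ in $\Z[x]$, each subsequence $(\theta_{r+Qk})_{k\in\Z}$ of an $f$-path is a $g$-path.

\begin{lemma}\label{lem:order}
If $\phi$ is a non-zero $g$-path and $q\ge1$ is an integer, then $s(q\phi)\le s(\phi)+d'\log_2q$. Moreover, a $g$-path which vanishes at $d'$ consecutive times vanishes at all earlier times.
\end{lemma}
\begin{proof}
For the first statement, it suffices to show that $s(q\phi)\le s+d'$ for prime $q$, where $s=s(\phi)$. If this fails, then $\phi_n=u_n/q$ with $u_n\in\Z/q\Z$ for all $n\le s+d'$. Modulo $q$, the product $g(x)\sum_{i=0}^{d'}u_{s+i}x^i$ is then divisible by $x^{d'+1}$. This is impossible, as $u_s\ne0$ and $g$ is non-zero modulo $q$.

For the second statement, replace all terms after the $d'$ zeros by zero. The result is a finitely supported $g$-path, which is annihilated by some $q\ge1$. By the first statement it is zero.
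\end{proof}

\begin{lemma}\label{lem:repeat}
There is an integer $C_3$ with the following property. If a $g$-path $\phi$ takes the same value at $C_3$ distinct times in $[n,n+L]$, then $s(\phi)\ge n-C_3L$.
\end{lemma}
\begin{proof}
Take $C_3>d'$, so that $L\ge d'$, and write these times as $n+L-k_i$. The homomorphism $\Z[\gamma]\to\T$ given by $\gamma^k\mapsto\phi_{n+L-k}$ annihilates the differences $\gamma^{k_i}-\gamma^{k_1}$. These span $F$ over $\Q$ if $C_3$ is large. Otherwise $\tr_{F/\Q}(z\gamma^{k_i})$ would be independent of $i$ for some non-zero $z\in F$, contrary to Theorem \ref{thm:ess} applied to $1$ and the conjugates of $\gamma$.

For $0\le k\le L$, the coordinates of $g_{d'}^L\gamma^k$ in the basis $1,\gamma,\dots,\gamma^{d'-1}$ are integers of size at most $e^{CL}$. Choose a basis of $F$ among the differences. Cramer's rule gives an integer $1\le q\le e^{CL}$ such that each $q\gamma^k$, $0\le k\le L$, is an integer combination of this basis. Here $C$ does not depend on $C_3$. Thus $q\phi$ vanishes on $[n,n+L]$, and Lemma \ref{lem:order} gives $n<s(q\phi)\le s(\phi)+CL$.
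\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main2}]
Let $\nu$ have maximal entropy. By (B), every $f$-path with start $1$ meets $E$. Suppose that one of them, $\theta$, avoids $E$ up to time $m$. We show that $m\le C|E|$. We may assume that $m$ is large and $|E|\le m$.

For each residue class modulo $Q$, consider the first time in that class at which $\theta$ is non-zero, if there is one. At most $Q-1$ of these times exceed $1$. We can therefore find $1\le a_0<a_1\le m$ with $a_1-a_0\ge\lfloor(m-1)/Q\rfloor$ such that none of them lies in $(a_0,a_1]$. Let $I\subset\Z$ be the union of the classes on which $\theta$ vanishes up to time $a_1$. In every other class, $\theta$ is non-zero at some time at most $a_0$. Let $\Lambda_a$ be the compact group of $f$-paths which vanish on all of $I$ and have start greater than $a$. There are finitely many possibilities for $I$, so constants may depend on it.

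\begin{claim}
Some element of $\Lambda_0$ agrees with $\theta$ up to time $a_1-C$.
\end{claim}
\begin{proof}
For $j\ge Q$, consider the restrictions to $[1,Q]$ of the $f$-paths with positive start that vanish on $I\cap[1,j]$. They form a decreasing sequence of finite groups, which is constant from some $j_0$ on. By compactness, every element of the limiting group is the restriction of an element of $\Lambda_0$.

Suppose that $v\in\Lambda_0$ satisfies $s(\theta-v)>kQ$, where $k\ge0$ and $kQ+j_0\le a_1$. Applying the above to a shift of $\theta-v$, we find $v'\in\Lambda_{kQ}$ with $s(\theta-v-v')>(k+1)Q$. The claim follows by induction, starting from $v=0$ and $k=0$.
\end{proof}

We replace $\theta$ by this element and decrease $a_1$ by a constant. Now $\theta\in\Lambda_0$ avoids $E$ up to time $a_1$, we have $a_1-a_0\ge cm$, and $\theta$ is unchanged up to time $a_0$.

Let $\Lambda_{a,n}:=\{v_n:v\in\Lambda_a\}$, which is a finite subgroup of $\T$. For each class outside $I$, the group $\Lambda_0$ contains a path which is non-zero on that class. Fix one such path $v$, depending only on $I$ and the class. Its shifts by multiples of $Q$ show that, for $n$ in the class, $\Lambda_{a,n}$ contains $v_{n'}$ for all $n'\le n-a-Q$ in the class. Lemma \ref{lem:order} with $q=|\Lambda_{a,n}|$ gives
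\begin{equation}\label{eq:big}
|\Lambda_{a,n}|\ge c\,e^{c(n-a)}\qquad(n>a,\ n\notin I).
\end{equation}

Let $L:=\lfloor\eps m\rfloor$, where $\eps>0$ is a small constant, and put
\[
E_n:=\{z\in E:\ M^Lz=M^L\theta_n\}.
\]
Take $a_1-L<a\le a_1$, and choose $v\in\Lambda_a$ according to Haar measure. The path $\theta+v$ has start $1$, so it meets $E$, necessarily at a time $n>a$ outside $I$. If $n\le a+L$, then $M^Lv_n=0$, so the value at that time lies in $E_n$. As $v_n$ is uniform on $\Lambda_{a,n}$, the union bound and (\ref{eq:big}) give
\[
1\le C\sum_{a<n\le a+L,\ n\notin I}|E_n|e^{-c(n-a)}+C|E|e^{-cL}.
\]
The last term is at most $1/2$ for large $m$. Summing over $a$, we obtain
\begin{equation}\label{eq:count}
L\le C\sum_{|n-a_1|\le L,\ n\notin I}|E_n|.
\end{equation}

Suppose that some $z\in E$ lies in $C_3$ of the sets $E_n$ in this sum, with all these $n$ in the same class $r+Q\Z$, $0\le r<Q$. Let $\phi_k:=\theta_{r+Qk}$. Lemma \ref{lem:repeat} gives $s(M^L\phi)\ge a_1/Q-CL$, whereas Lemma \ref{lem:order} gives $s(M^L\phi)\le a_0/Q+CL$. For small $\eps$ this contradicts $a_1-a_0\ge cm$. Each zero is therefore counted at most $QC_3$ times in (\ref{eq:count}), and $m\le C|E|$ follows.
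\end{proof}

For the lower bound, we let one path converge to a periodic point, and place zeros wherever other paths leave its vicinity.

\begin{proof}[Proof of the lower bound in Theorem \ref{main2}]
Infinitely many primes divide values of $f$. Choose a prime $\ell\nmid f_0g_0g_{d'}$ and an integer $r$ with $\ell\mid f(r)$. Then $r$ is invertible modulo $\ell$. Let $\Pi\subset\T$ be the set of points of order $\ell$, and let $y_n\in(0,1)$ represent $r^{-n}/\ell\in\Pi$. The sequence $f*y$ is bounded and integer valued. Replace its entries by $0$ for $n\le0$ and by $1$ for $n=1$, and convolve the result with $w$. Since $w_t=0$ for $t<0$ and $w_0=1/f_0$, this gives an $f$-path $\theta$ with start $1$ and $\|\theta_n-y_n\|\to0$.

Let $\eps:=1/(2\ell\|g\|_1)$, and let $U$ be the open $\eps$-neighbourhood of $\Pi$. The set $V_0$ of values $\pm\theta_n$ outside $U$ is finite, contains $0$, and consists of points whose order is coprime to $\ell$. Put $V:=U\cup V_0$.

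\begin{claim}\label{claim:tube}
There is $n_*$ such that the following holds for $n\ge n_*$. Let $\phi$ be a $g$-path with start $1$ and $\phi_1,\dots,\phi_n\in V$. Then exactly one of the $|g_0|$ choices for $\phi_{n+1}$ lies in $V$. This choice lies in $U$, within $Ce^{-cn}$ of $\Pi$. All the choices satisfy $\|\phi_{n+1}\|\ge\eps$.
\end{claim}
\begin{proof}
Suppose first that the last $t$ terms $\phi_{n-t+1},\dots,\phi_n$ lie in $U$. Write them as $\pi_j+\delta_j$ with $\pi_j\in\Pi$ and real $|\delta_j|<\eps$. Wherever $(g*\delta)_j$ is defined, it lies in $\frac1\ell\Z$ and has modulus less than $1/\ell$. So $(\pi_j)$ and $(\delta_j)$ satisfy the recurrence separately, in $\frac1\ell\Z/\Z$ and in $\R$ respectively, and we extend them accordingly.

The roots of $g$ lie outside the unit disc, so $|\delta_{n+1}|\le Ce^{-ct}$. Since $\ell\nmid g_0g_{d'}$, the sequence $(\pi_j)$ is periodic with period at most $\ell^{d'}$, so $\pi_{n+1}\in\Pi$ if $t$ is large. The choices for $\phi_{n+1}$ are $\pi_{n+1}+k/g_0+\delta_{n+1}$, with $k$ taken modulo $g_0$. The point $\pi_{n+1}+k/g_0$ has order divisible by $\ell$, so it is not in $V_0$. For $k\ne0$ it is at distance at least $2\eps$ from $\frac1\ell\Z/\Z$. Hence there is $t_0$ such that for $t\ge t_0$, the choice $k=0$ lies in $U$, the others lie outside $V$, and all are at distance at least $\eps$ from $0$.

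In particular, once a path has $t_0$ consecutive terms in $U$, it stays in $U$ for as long as it stays in $V$. It remains to see that such a run occurs within a bounded time. Let $L:=C_3|V_0|t_0$. By Lemma \ref{lem:repeat}, a $g$-path with start $1$ has fewer than $C_3|V_0|$ terms in $V_0$ during $[C_3L+2,C_3L+2+L]$. It therefore has $t_0$ consecutive terms outside $V_0$ in this interval.
\end{proof}

Let $m>n_*$. Stop each $g$-path with start $1$ when it first leaves $V$, or at time $m$ if it has not left before. Let $E$ be the set of values at the stopping times. This set is symmetric. By Claim \ref{claim:tube}, there are at most $|g_0|^{n_*}$ initial segments of any given length with values in $V$, so $|E|\le Cm$. The values at stopping times $n\le n_*$ are non-zero and have bounded order, and the later ones are at distance at least $\eps$ from $0$. Thus $E$ is bounded away from $0$, uniformly in $m$. By Lemma \ref{lem:zeros}, the convolution $\nu$ of the measures $\nu^z$, $z\in E$, is supported on $[0,Cm]$, and the zero set of $\hn$ is exactly $E$.

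Every $f$-path with start $1$ contains a $g$-path with start $1$ along the times $1,1+Q,1+2Q,\dots$, so it meets $E$ by time $Qm$. By (B), $\nu$ has maximal entropy.

On the other hand, all values of $\theta$ lie in $V$, and the points of $E\cap V$ are within $Ce^{-cm}$ of $\Pi$. Since $M^n\theta_n=0$, the distance from $\theta_n$ to $\Pi$ is at least $1/(\ell M^n)$. For large $m$, the path $\theta$ thus avoids $E$ up to time $cm$, and there is no complete vanishing at level $\lfloor cm\rfloor$. Taking $m$ to be a sufficiently small constant multiple of $N$ completes the proof.
\end{proof}

\end{document}
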